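\documentclass{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage[a4paper,top=2.5cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ini}{\operatorname{in}}

\begin{document}

\title[Tangent sets and Lipschitz normal embedding]{Tangent sets along arcs characterize Lipschitz normally embedded sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fernandes and Sampaio showed that the tangent cone of a Lipschitz normally embedded (LNE) subanalytic germ is LNE and generically reduced. The converse is false. We obtain an equivalence by letting the centre of the dilations move along arcs: a closed subanalytic germ is LNE if and only if all the resulting limits are connected. For complex germs of any codimension, it suffices that the limit cones be reduced schemes. We also determine exactly which cones force every germ tangent to them to be LNE, among all cones that are local complete intersections off the vertex.
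\end{abstract}

\maketitle

\section{Introduction}

This paper is about the following question: {\it to what extent do tangent cones decide whether a singularity is Lipschitz normally embedded?}

A set is \emph{Lipschitz normally embedded} (LNE) if its length metric is bounded by a multiple of the Euclidean one \cite{BMo}. Fernandes and Sampaio \cite{FS} proved that the tangent cone of an LNE subanalytic germ is LNE and has multiplicity one at its general points. In an appendix to \cite{FS}, Pichon and Neumann showed that these conditions are not sufficient, even for isolated surface singularities in $\C^3$.

The known characterizations of LNE germs require estimates of inner distances: between arcs \cite{BM}, on links \cite{MS} or, for normal surfaces, between lifts of test curves \cite{NPP1}. Complex germs known to be LNE include complete intersections whose initial forms define an isolated complete intersection singularity \cite{CGM}, minimal surface singularities \cite{NPP2}, and superisolated surfaces $f_d+f_{d+1}=0$ for which the curve $f_d=0$ has ordinary singularities \cite{MP}. See \cite{FP} for a survey.

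Our first goal is to turn the theorem of \cite{FS} into an equivalence. We consider the limits of $(X-\gamma(s))/s^q$, where $\gamma$ is an arc through $0$; the tangent cone is the case $\gamma=0$. A closed subanalytic germ is LNE if and only if all these limits are LNE, and if and only if they are all connected (Theorem \ref{main}). For complex germs the limits are affine schemes, and in every codimension
\[
\text{all limits are reduced}\ \Longrightarrow\ X\text{ is LNE}\ \Longrightarrow\ \text{all limits are generically reduced}
\]
(Theorem \ref{reduced}). Neither arrow can be reversed.

Our second goal is to find out when the ordinary tangent cone suffices. Let $C$ be a reduced cone of pure dimension which is a local complete intersection off the vertex. We prove that all germs with Zariski tangent cone $C$ are LNE if and only if the following holds: at each point $v\neq0$ where $C$ has embedding codimension $c$, every nontrivial linear combination of the quadratic parts of its $c$ local equations has rank at least $2c$. With the multiplicity one condition of \cite{FS} in place of the Zariski cone, the exact answer is the same condition together with normality of $C\setminus\{0\}$ (Theorem \ref{class}). For general cones we prove a sufficient condition and two necessary ones, but not a full classification.

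We call globally subanalytic sets \emph{definable}, and refer to \cite{Dries} for monotonicity, triangulation and Hardt triviality.

\section{Lipschitz normally embedded sets and tangent sets}

\subsection{Lipschitz normally embedded sets}

For $X\subset\R^m$, let $d_X(x,y)\in[0,\infty]$ be the infimum of the lengths of the paths in $X$ from $x$ to $y$. We write $B(x,r)$ and $B[x,r]$ for open and closed balls.

\begin{definition}
The set $X$ is {\bf LNE} (with constant $\lambda$) if $d_X(x,y)\le\lambda\|x-y\|$ for all $x,y\in X$. It is {\bf LNE at $p$} if $X\cap U$ is LNE for some open neighbourhood $U$ of $p$. The empty set counts as connected and LNE.
\end{definition}

The next two lemmas are known to specialists.

\begin{lemma}\label{length}
Let $(Z_a)$ be a definable family of subsets of $B[0,1]$. There is $M$ such that $d_{Z_a}(x,y)\le M$ whenever $x,y$ lie in the same connected component of $Z_a$.
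\end{lemma}

\begin{proof}
By Hardt triviality and triangulation, such points can be joined by paths that form a definable family with parameters $(a,x,y)$. The number of intervals of monotonicity of each coordinate of these paths is uniformly bounded. Hence so is their length.
\end{proof}

\begin{lemma}\label{local}
A closed subanalytic set $X$ is LNE at $0\in X$ if and only if there are $\lambda,\delta>0$ such that
\begin{equation}\label{star}
d_X(x,y)\le\lambda\|x-y\|\quad\text{for all }x,y\in X\cap B(0,\delta).
\end{equation}
\end{lemma}

\begin{proof}
Necessity is clear. Assume \eqref{star}. By \cite{P}, $X$ has a Lipschitz stratification near $0$; in particular, every vector tangent to a stratum extends to a Lipschitz vector field tangent to all strata. Choose a small $r<\delta$ such that $X_r=X\cap B(0,r)$ is connected and the sphere of radius $r$ is transverse to the strata. A partition of unity gives a bounded Lipschitz field, tangent to the strata, which points strictly inwards at the points of $X$ on this sphere. So there are $\kappa,t_0>0$ such that, for $0\le t\le t_0$, its flow $\varphi_t$ is $2$-Lipschitz and maps $X_r$ into $X\cap B[0,r-\kappa t]$.

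Let $x\ne y$ be in $X_r$ and put $t=3\lambda\|x-y\|/\kappa$. If $t\le t_0$, then \eqref{star} joins $\varphi_t(x)$ to $\varphi_t(y)$ by a path of length less than $\kappa t$, which must stay in $X_r$. Adding the two flow lines bounds $d_{X_r}(x,y)$ by a fixed multiple of $\|x-y\|$. If $t>t_0$, such a bound follows from Lemma \ref{length}.
\end{proof}

\subsection{Tangent sets}

Let $X\subset\R^m$ be closed and subanalytic, with $0\in X$. Only the germ at $0$ matters, so we may assume that $X$ is compact. An \emph{arc} is an analytic germ $\gamma\colon(\R,0)\to(\R^m,0)$, possibly constant. It is an \emph{arc in $X$} if $\gamma(s)\in X$ for small $s\geq0$.

\begin{definition}
Given an arc $\gamma$ and an integer $q\ge1$, put $X_s=(X-\gamma(s))/s^q$. The {\bf tangent set of $X$ along $\gamma$ at rate $q$} is
\[
T_{\gamma,q}X=\{v\in\R^m:\ \operatorname{dist}(v,X_s)\to0\text{ as }s\to0^+\}.
\]
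\end{definition}

\begin{remark}\label{limits}
The function $s\mapsto\operatorname{dist}(v,X_s)$ is definable, so it has a limit in $[0,\infty]$. Hence every limit of points $v_j\in X_{s_j}$ with $s_j\to0^+$ belongs to $T_{\gamma,q}X$. If $\gamma(s)/s^q$ has a finite limit $v$, then $T_{\gamma,q}X$ is the translate $T_0X-v$ of the tangent cone.
\end{remark}

\begin{theorem}\label{main}
Let $X\subset\R^m$ be a closed subanalytic set with $0\in X$. The following are equivalent:
\begin{itemize}
\item[(a)] $X$ is LNE at $0$;
\item[(b)] all the sets $T_{\gamma,q}X$ are LNE;
\item[(c)] $T_{\gamma,q}X$ is connected for every arc $\gamma$ in $X$ and every $q$.
\end{itemize}
Any constant $\lambda$ for which \eqref{star} holds is an LNE constant for all the tangent sets.
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). This is the compactness argument of \cite{FS}, which preserves the constant (compare \cite{FS2}). Given $v,w\in T_{\gamma,q}X$, choose $v_s,w_s\in X_s$ tending to $v,w$. For small $s$, \eqref{star} joins them in $X_s$ by a path of length at most $\lambda\|v_s-w_s\|+s$. Parametrize these paths on $[0,1]$ with constant speed. By the Arzel\`a--Ascoli theorem, they converge along some sequence $s_j\to0$ to a path from $v$ to $w$ of length at most $\lambda\|v-w\|$. It lies in $T_{\gamma,q}X$ by Remark \ref{limits}.

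(b)$\Rightarrow$(c) is clear.

(c)$\Rightarrow$(a). Let $x\neq y$ be points of $X$ and let $r=\|x-y\|$. An \emph{$R$-chain} from $x$ to $y$ is a finite sequence in $X\cap B[x,Rr]$, starting at $x$ and ending at $y$, whose steps are shorter than $r/2$. One exists exactly when $x$ and $y$ lie in the same component of the open $(r/4)$-neighbourhood of $X\cap B[x,Rr]$, for $R\ge1$. By Hardt triviality, the set
\[
W=\{(x,y,\rho)\in X\times X\times(0,1]:\ x\neq y,\text{ there is no $(1/\rho)$-chain from $x$ to $y$}\}
\]
is therefore definable.

Suppose that $(0,0,0)\in\overline W$. The Curve Selection Lemma gives an arc $(x(s),y(s),\rho(s))$ that lies in $W$ for small $s>0$. Write $y(s)-x(s)=s^qv+O(s^{q+1})$ with $v\ne0$. The set $T_{x,q}X$ is connected and contains $0$ and $v$. So it contains a finite sequence from $0$ to $v$ with steps shorter than $\|v\|/2$. Approximate this sequence in $X_s$, using $0$ and $(y(s)-x(s))/s^q$ as endpoints. For all small $s$ we get an $R$-chain from $x(s)$ to $y(s)$, with $R$ independent of $s$. This contradicts $\rho(s)\to0$.

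Hence there are $R\geq 1$ and $\delta>0$ such that any two distinct points of $X\cap B(0,\delta)$ are joined by an $R$-chain. We now use the usual refinement of chains. Take $x\neq y$ in $X\cap B(0,\delta/(1+4R))$ and let $r=\|x-y\|$. Start with $P_0=(x,y)$, and obtain $P_{j+1}$ by inserting an $R$-chain between any two consecutive distinct points of $P_j$. The steps of $P_j$ have length at most $2^{-j}r$, and each point of $P_{j+1}$ is within $2^{-j}Rr$ of $P_j$. All the points therefore stay in $B[x,2Rr]\subset B(0,\delta)$, and the construction never stops.

The closure of $\bigcup_jP_j$ is compact. It is connected, because the sequences $P_j$ are nested and their steps tend to $0$. So $x$ and $y$ lie in the same component of $X\cap B[x,2Rr]$. Lemma \ref{length}, applied to the family $((X-x)/t)\cap B[0,1]$ with parameters $(x,t)$, gives $d_X(x,y)\le2RM\|x-y\|$. Lemma \ref{local} finishes the proof.
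\end{proof}

\begin{example}
The surface of Pichon and Neumann \cite[Appendix]{FS} is
\[
y^4+z^4+x^2(y+2z)(y+3z)^2+(x+y+z)^{11}=0 .
\]
Take $\gamma(s)=(s^4,3s^{10},-s^{10})$ and $q=11$. At the point $\gamma(s)+s^{11}\zeta$ the left-hand side equals $s^{40}\big(82+(\zeta_2+3\zeta_3)^2+O(s)\big)$. The tangent set is a pair of parallel planes, so the surface is not LNE at $0$.
\end{example}

\section{On reduced tangent cones}

From now on $X$ is a complex analytic germ at $0\in\C^n$, with radical ideal $\mathcal I(X)$, and arcs are extended holomorphically in $s$.

The \emph{Zariski tangent cone} $C_0(X)$ is the scheme defined by the ideal $\mathcal I^*(X)$ of lowest degree forms of the elements of $\mathcal I(X)$. Its underlying set is $T_0X$. For a subscheme $Y\subset\C^n$ we define $C_0(Y)$ in the same way, and $C_\infty(Y)$ by taking highest degree forms.

We say \emph{reduced} when there are no nonzero nilpotents, and \emph{generically reduced} when every irreducible component has multiplicity one. The two notions are identified in \cite{FS}. The proof given there yields the second, and the difference matters here.

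\begin{definition}
Given an arc $\gamma$, let $J\subset\C\{z,s\}$ be the ideal generated by the series $f(\gamma(s)+z)$, $f\in\mathcal I(X)$. For a real number $q>0$, give weight $q$ to each $z_i$ and weight $1$ to $s$. Let $\ini_qg$ be the part of lowest weight of $g\neq 0$, and let $\ini_qJ\subset\C[z,s]$ be the ideal spanned by the $\ini_qg$ with $g\in J$. The {\bf tangent scheme} $Y_{\gamma,q}\subset\C^n$ is defined by the ideal $\{h(z,1):h\in\ini_qJ\}$.
\end{definition}

We write $Y_q$ when $\gamma$ is fixed. If $q$ is irrational, each $\ini_qg$ is homogeneous in $z$, so $Y_q$ is a cone.

\begin{lemma}\label{family}
Let $q$ be an integer and let $\mathcal Y$ be the closure of $\{(v,s):s\ne0,\ \gamma(s)+s^qv\in X\}$, a reduced analytic space near $\C^n\times\{0\}$. Its fibre over $s=0$ is the scheme $Y_q$, and the underlying set of $Y_q$ is $T_{\gamma,q}X$.
\end{lemma}

\begin{proof}
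The space $\mathcal Y$ is the chart $z=s^qv$ of the blow-up of the reduced space $V(J)$ along the ideal $(z,s^q)$. So its ideal is generated by the functions $s^{-w}g(s^qv,s)$, where $g\in J$ has lowest weight $w$. At $s=0$ these become $(\ini_qg)(v,1)$. The function $s$ vanishes identically on no local component of $\mathcal Y$, so it is an open map. Hence the points of the fibre over $0$ are exactly the limits of points of $X_s$ as $s\to0^+$.
\end{proof}

The next lemma links neighbouring rates. It is a power series version of a standard property of Gr\"obner fans \cite[Chapter 1]{St}.

\begin{lemma}\label{wall}
For each $q>0$ there is $\varepsilon>0$ such that $Y_{q'}=C_0(Y_q)$ for $q<q'<q+\varepsilon$, and $Y_{q'}=C_\infty(Y_q)$ for $q-\varepsilon<q'<q$.
\end{lemma}

\begin{proof}
We treat $q'>q$; for $q'<q$, replace lowest degree in $z$ by highest degree in $z$. Let $g^\flat$ be the part of $\ini_qg$ of lowest degree in $z$. The $g^\flat$ with $g\in J$ span an ideal $K\subset\C[z,s]$, bigraded by the degrees in $z$ and in $s$.

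Setting $s=1$ in $K$ gives the ideal of $C_0(Y_q)$. Indeed, $g^\flat(z,1)$ is the lowest form of $(\ini_qg)(z,1)$. Conversely, a nonzero element of the ideal of $Y_q$ is a sum $\sum_i(\ini_qg_i)(z,1)$. After multiplying the $g_i$ by powers of $s$ and grouping them, we may assume that their lowest weights are pairwise incongruent modulo $\mathbb Z$. Then no degree occurs in two summands, so the lowest form of the sum is some $g_i^\flat(z,1)$.

It remains to prove that $K=\ini_{q'}J$ for $q'>q$ close to $q$. Choose finitely many $g_i\in J$ such that the $g_i^\flat$ generate $K$. For such $q'$ we have $\ini_{q'}g_i=g_i^\flat$, so $K\subset\ini_{q'}J$. Let $N$ be a bigraded vector space complement of $K$ in $\C[z,s]$. If the inclusion is strict, there is $g\in J$ with $0\ne\ini_{q'}g\in N$. Since $K\subset\ini_{q'}J$, we can remove the $K$-components of $g$, in order of increasing $q'$-weight, by subtracting elements of $J$. The limit is a nonzero formal series $\hat g$ whose bihomogeneous parts all lie in $N$. It agrees with elements of $J$ to arbitrarily high order, so $\hat g^\flat\in K$. This contradicts $K\cap N=0$.
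\end{proof}

\begin{remark}\label{integer}
Every tangent scheme occurs with an integer rate. Indeed, by Lemma \ref{wall}, $Y_q$ is constant near an irrational $q$, so we may take $q$ rational. Next, replacing $\gamma(s)$ by $\gamma(s^b)$ and $q$ by $bq$ does not change the scheme. This is because the elements of the new ideal are the sums $\sum_{0\le i<b}s^ig_i(z,s^b)$ with $g_i\in J$, whose summands have no monomial in common.
\end{remark}

\begin{lemma}\label{idem}
If $C_\infty(Y)$ is reduced, then $Y$ is connected.
\end{lemma}

\begin{proof}
Zariski and Euclidean connectedness agree for complex algebraic sets. So if $Y$ is disconnected, its coordinate ring has a nontrivial idempotent. Represent it by a polynomial $g$ of least possible degree; this degree is positive. By minimality, the highest form $g^+$ of $g$ is not in the ideal of $C_\infty(Y)$. But $(g^+)^2$ is, being the highest form of $g^2-g$.
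\end{proof}

\begin{theorem}\label{reduced}
For a complex analytic germ $X$ at $0\in\C^n$, each of the following conditions implies the next:
\begin{itemize}
\item[(a)] all the cones $Y_{\gamma,q}$ with $q$ irrational are reduced;
\item[(b)] $X$ is LNE at $0$;
\item[(c)] all the schemes $Y_{\gamma,q}$ are generically reduced.
\end{itemize}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). Let $q$ be an integer. By Lemma \ref{wall}, $C_\infty(Y_q)=Y_{q'}$ for some irrational $q'$. So $T_{\gamma,q}X$ is connected by Lemmas \ref{family} and \ref{idem}, and Theorem \ref{main} applies.

(b)$\Rightarrow$(c). We count sheets, as in \cite{FS}. By Remark \ref{integer} we may assume that $q$ is an integer. Let $Z$ be an irreducible component of the set $T_{\gamma,q}X$, let $d=\dim Z$, and let $p$ be a general point of $Z$. Near $p$ the tangent set is the manifold $Z$. Also $\mathcal Y$ has pure dimension $d+1$ near $(p,0)$, because its components of smaller dimension meet $Z$ in nowhere dense sets.

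Choose a linear map $\pi\colon\C^n\to\C^d$ that is injective on $T_pZ$. Near $(p,0)$, the map $(\pi,s)\colon\mathcal Y\to\C^{d+1}$ is a finite branched covering, of degree $k$ say. After moving $p$, it is unbranched where $s\ne0$. So there is a neighbourhood $U$ of $p$ such that, for small $s>0$, the set $X_s\cap U$ is a $k$-sheeted covering of a ball around $\pi(p)$. It has $k$ components, and each contains a point over $\pi(p)$ which tends to $p$.

A path in $X_s$ joining two of these points must leave $U$. Thus \eqref{star} forces $k=1$. A finite bimeromorphic map from a reduced space onto a manifold is an isomorphism, so the scheme $Y_q$ is smooth at $p$.
\end{proof}

The following examples show that neither implication can be reversed.

\begin{example}
Let $X\subset\C^3$ be the union of the curves $t\mapsto(t,at,a^3t^2)$, $a=0,1,2,3$. They are smooth with distinct tangents, so $X$ is LNE at $0$. Suppose that $\alpha x+\beta y+\delta z+Q(x,y,z)+\cdots$ vanishes on $X$, where $Q$ is quadratic. The coefficients of $t$ give $\alpha=\beta=0$. Those of $t^2$ give $\delta a^3+Q(1,a,0)=0$ for four values of $a$, so $\delta=0$. Hence $z\notin\mathcal I^*(X)$, although $z$ vanishes on $T_0X$. So $C_0(X)$, which is $Y_{0,q}$ for all $q$, is not reduced.
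\end{example}

\begin{example}
Let $X=\{x=w=0\}\cup\{y=0,\ w=z^2\}\subset\C^4$. Each of these smooth surfaces contributes to a tangent scheme either nothing or a translate of its tangent plane, with multiplicity one. The two planes are not parallel, so (c) holds. For $\gamma(s)=(0,0,s,0)$ and $q=2$ the tangent set is $\{x=w=0\}\cup\{y=0,\ w=1\}$. It is disconnected, so $X$ is not LNE at $0$.
\end{example}

Since the criterion of Theorem \ref{main} is now purely algebraic, we also get the following.

\begin{corollary}
Let $X\subset\C^n$ be algebraic and let $\sigma$ be any field automorphism of $\C$. Then $X$ is LNE at $0$ if and only if $\sigma(X)$ is.
\end{corollary}

\begin{proof}
The set $T_{\gamma,q}X$ depends only on the $q$-jet of $\gamma$, so polynomial arcs suffice. For these, $J$ is generated by polynomials, and the ideal they generate in $\C[z,s]$ has the same initial forms as $J$. Hence $T_{\sigma\gamma,q}\,\sigma(X)=\sigma(T_{\gamma,q}X)$. Finally, $\sigma$ preserves Zariski connectedness.
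\end{proof}

\section{On tangent cones that force Lipschitz normal embedding}

\subsection{A sufficient condition}

\begin{definition}
A class $\mathcal C$ of germs of complex spaces, closed under isomorphism, is {\bf hereditary} if:
\begin{itemize}
\item[(i)] its members are reduced;
\item[(ii)] the Zariski tangent cone of a member, at its vertex, is a member;
\item[(iii)] for every flat map $\mathcal Z\to\C$, the points of $\mathcal Z$ at which the germ of the fibre is a member form an open set.
\end{itemize}
\end{definition}

\begin{theorem}\label{hered}
Let $\mathcal C$ be a hereditary class. If $(C_0(X),v)\in\mathcal C$ for every $v\in T_0X\setminus\{0\}$, then $X$ is LNE at $0$.
\end{theorem}

\begin{proof}
Let $\gamma$ be an arc in $X$ and let $q_0\geq1$ be an integer. We show that $T_{\gamma,q_0}X$ is connected. By Remark \ref{limits} we may assume that $\gamma(s)=s^kv+O(s^{k+1})$ with $v\ne0$ and $k<q_0$. All elements of $J$ vanish on $z=0$, so $0\in Y_q$ for every $q$.

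First, $Y_k=C_0(X)-v$ as schemes. Indeed, the elements of $J$ are the series $g(z+\gamma(s),s)$, where $g=\sum_af_a(z)s^a$ belongs to $\mathcal I(X)\C\{z,s\}$, so that $f_a\in\mathcal I(X)$. The initial form of such a series for the weight $k$ is $(\ini_kg)(z+s^kv,s)$, and the polynomials $(\ini_kg)(z,1)$ span $\mathcal I^*(X)$. Thus $(Y_k,0)\in\mathcal C$.

We claim that $(Y_q,0)\in\mathcal C$ for all $q\ge k$. If not, let $q$ be the infimum of the exceptions. Suppose that $q>k$. Then $(C_\infty(Y_q),0)\in\mathcal C$ by Lemma \ref{wall}. Homogenizing the ideal of $Y_q$ gives a flat family over $\C$ with fibre $C_\infty(Y_q)$ over $0$ and fibre $tY_q$ over $t\ne0$. By (iii), $(Y_q,0)\cong(tY_q,0)$ belongs to $\mathcal C$. So $(Y_q,0)\in\mathcal C$, whether $q>k$ or $q=k$. Lemma \ref{wall} and (ii) now give $(Y_{q'},0)\in\mathcal C$ for all $q'>q$ near $q$. This contradicts the choice of $q$.

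By the claim and Lemma \ref{wall}, the cone $C_\infty(Y_{q_0})$ is reduced at its vertex, hence everywhere. So $Y_{q_0}$ is connected by Lemma \ref{idem}, and Theorem \ref{main} applies.
\end{proof}

\begin{definition}
Let $f=(f_1,\dots,f_k)$ be holomorphic near $p\in\C^N$, with $f(p)=0$. Put
\[
\Lambda=\{\mu\in\C^k:d(\mu\cdot f)(p)=0\},\qquad c=\dim\Lambda,\qquad E=\ker df(p).
\]
We say that $f$ satisfies the {\bf rank condition (R)} at $p$ if, for every $\mu\in\Lambda\setminus\{0\}$, the Hessian of $\mu\cdot f$ at $p$ has rank at least $2c$ on $E$. A germ satisfies (R) if it can be defined by such equations.
\end{definition}

For a regular sequence $f$, the space $E$ is the Zariski tangent space and $c$ is the embedding codimension. The restricted Hessians are the quadrics on $E$ in the ideal of the tangent cone. So (R) can be tested on any regular sequence defining the germ. Smooth germs satisfy (R). A singular hypersurface germ satisfies it exactly when its Hessian has rank at least $2$.

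\begin{lemma}\label{rank}
The germs satisfying {\rm(R)} form a hereditary class.
\end{lemma}

\begin{proof}
After a linear change of the equations, $f_1,\dots,f_c$ have zero differential at $p$ and the others have independent differentials. Let $Q_1,\dots,Q_c$ be the quadratic parts of $f_1,\dots,f_c$ restricted to $E$, and let $e=\dim E$.

The locus where $dQ_1,\dots,dQ_c$ are dependent is the union of the kernels of the forms $\mu\cdot Q$, $[\mu]\in\mathbb P^{c-1}$. Its dimension is at most $(c-1)+(e-2c)<e-c$. Every component of $\{Q=0\}$ has dimension at least $e-c$, so none is contained in this locus. Hence $\{Q=0\}$ is a generically reduced complete intersection, and therefore reduced.

It follows that the initial forms of $f_1,\dots,f_k$ are a regular sequence. So they define the Zariski tangent cone, which is reduced. They have the same $\Lambda$, $E$ and restricted Hessians as $f$, which proves (ii). A local ring whose associated graded ring is reduced is itself reduced, which proves (i).

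A flat deformation of the germ is defined by equations $f(u,t)$ with $f(u,0)=f(u)$. Suppose that (R) fails for $f(\cdot,t_j)$ at zeros $p_j$, where $(p_j,t_j)\to(p,0)$. Passing to a subsequence, we may assume that $\dim\Lambda_j=c'$ is constant, that unit vectors $\mu_j\in\Lambda_j$ violating (R) converge to some $\mu\in\Lambda$, and that the kernels $E_j$ converge to a subspace $E'\subset E$. This subspace has codimension $c-c'$ in $E$. By semicontinuity, the Hessian of $\mu\cdot f$ has rank less than $2c'$ on $E'$. But restriction to a hyperplane lowers the rank by at most $2$, so this rank is at least $2c-2(c-c')=2c'$. This contradiction proves (iii).
\end{proof}

To apply Theorem \ref{hered} when the cone is only generically reduced, we need Hironaka's lemma (compare \cite[III.9.12]{H}). We recall the proof in our setting.

\begin{lemma}\label{hironaka}
Suppose that $X$ has pure dimension $d$ and that $C_0(X)$ is generically reduced. Then $C_0(X)$ is reduced at every normal point $v$ of $T_0X$.
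\end{lemma}

\begin{proof}
Take $\gamma=0$ and $q=1$ in Lemma \ref{family}. The ring $A=\mathcal O_{\mathcal Y,(v,0)}$ is reduced, of pure dimension $d+1$. The ideal $\mathfrak p=\sqrt{sA}$ is prime, $A/\mathfrak p$ is normal, and $A_{\mathfrak p}$ is a discrete valuation ring with parameter $s$. Let $A'$ be the normalization of $A$, a finite $A$-module. The associated primes of $A'/sA'$ have height one, so they lie over $\mathfrak p$. Hence $A'/sA'$ embeds in its localization at $\mathfrak p$, which is the fraction field of $A/\mathfrak p$. By normality, $A'/sA'=A/\mathfrak p$. Nakayama's lemma gives $A'=A$, so $A/sA$ is reduced.
\end{proof}

\subsection{Two necessary conditions}

In this subsection $C\subset\C^n$ is a reduced algebraic cone of pure codimension $k$.

\begin{proposition}\label{necR}
Suppose that, at some point $v\ne0$, the cone $C$ is a complete intersection and does not satisfy {\rm(R)}. Then there is a germ $X\subset\C^n$ of pure dimension, with $C_0(X)=C$, which is not LNE at $0$. If $C$ is a global complete intersection, $X$ can be chosen to be a complete intersection with an isolated singularity.
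\end{proposition}

\begin{proof}
\emph{Choice of equations.} Choose a regular sequence of forms $F_1,\dots,F_k\in\mathcal I(C)$, of degrees $d_i$, that generates the ideal of $C$ at $v$ and at some nonzero point of each component. General forms of large degree in $\mathcal I(C)$ will do. These points lie outside the support of the graded module $\mathcal I(C)/(F)$. So there is a form $h$ with $h\,\mathcal I(C)\subset(F)$ and $h(v)=1$, which vanishes identically on no component of $C$. If $C$ is a global complete intersection, take its equations as the $F_i$, and $h=1$.

Choose linear coordinates $z=(z_0,z')$ with $v=(1,0)$, and put $f_i(u)=F_i(1,u)$. By Euler's formula $\partial F_i/\partial z_0(v)=0$, so (R) fails for $f$ at $u=0$. Hence there is $A\in GL_k(\C)$ such that $g=Af$ has the following properties:
\begin{itemize}
\item $g_1,\dots,g_c$ have zero differential at $0$, where $c\geq1$;
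\item the forms $\ell_i=dg_i(0)$, $i>c$, are independent, with common kernel $E$;
\item the quadratic part $Q$ of $g_1$ has rank at most $2c-1$ on $E$.
\end{itemize}
On $E$, the form $Q$ is a sum of at most $c-1$ products of two linear forms and at most one square. So we can choose linear forms $\ell_2,\dots,\ell_c$ such that $\ell_2,\dots,\ell_k$ are independent and $Q$ has rank at most one on their common kernel $L$. Since $\dim L=n-k\ge1$, we can write $Q|_L=aw^2|_L$, where $a\in\{0,1\}$ and $w$ is a linear form with $w|_L\neq0$.

Put $b=\deg h+1$ and
\[
P(\tau,u)=\big((1-a)w(u)^2-\tau^{6-a},\ \ell_2(u),\dots,\ell_c(u),\ 0,\dots,0\big),\qquad(p_1,\dots,p_k)=A^{-1}P.
\]
Each $p_i$ has degree at most $2$ in $u$. So $H_i=z_0^{d_i+1}p_i(z_0^b,z'/z_0)$ is a polynomial of order greater than $d_i$. Let
\[
X'=\{F_1+hH_1=\dots=F_k+hH_k=0\},\qquad X=\overline{X'\setminus\{h=0\}}.
\]

\emph{The tangent cone.} Since $F$ is a regular sequence, $X'$ has pure codimension $k$ at $0$ and $T_0X'=\{F=0\}\supset C$. So $X$ has pure dimension at $0$, and $T_0X$ contains $C\setminus\{h=0\}$, which is dense in $C$. This gives $\mathcal I^*(X)\subset\mathcal I(C)$. Conversely, let $\phi\in\mathcal I(C)$ be a form, and write $h\phi=\sum a_iF_i$ with forms $a_i$. Then $\phi+\sum a_iH_i$ vanishes on $X$ and has initial form $\phi$. Hence $C_0(X)=C$.

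\emph{A disconnected tangent set.} At $z=(t,tu)$, with $t\ne0$ and $\tau=t^b$, the equations of $X'$ are equivalent to
\[
g(u)+\tau h(1,u)P(\tau,u)=0 .
\]
Substitute $u=\tau^3y$. In what follows, $O(\tau^j)$ denotes a polynomial in $(t,y)$ divisible by $\tau^j$. Divide the $i$-th equation by $\tau^4$ if $2\le i\le c$, and by $\tau^3$ if $i>c$. We get
\begin{equation}\label{lin}
\ell_i(y)+O(\tau^2)=0,\qquad 2\le i\le k.
\end{equation}
The first equation reads
\[
\tau^6Q(y)+(1-a)\tau^7w(y)^2-\tau^{7-a}+O(\tau^8)=0.
\]
Since $Q-aw^2$ lies in the ideal $(\ell_2,\dots,\ell_k)$, we may use \eqref{lin} to replace $Q$ by $aw^2$ in it. After division by $\tau^{7-a}$ it becomes
\begin{equation}\label{quad}
w(y)^2-1+O(\tau)=0 .
\end{equation}
By the implicit function theorem, the solution set of \eqref{lin} and \eqref{quad} converges to $L\cap\{w=\pm1\}$ as $t\to0$.

Take $\gamma(s)=sv$ and $q=3b+1$. At $z=sv+s^q\zeta$, with $\zeta$ bounded and $s$ small, we have $h(z)\ne0$, $t=s+s^q\zeta_0$ and $y=(s/t)^q\zeta'$. Therefore
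\[
T_{\gamma,q}X=\C\times(L\cap\{w=\pm1\}).
\]
This set is disconnected, so $X$ is not LNE at $0$.

Finally, suppose that $h=1$. Add to each $H_i$ a general form of degree $d_i+8$. This affects only the error terms above. By Bertini's theorem, $X\setminus\{0\}$ is then smooth.
\end{proof}

\begin{proposition}\label{necN}
Suppose that $C\setminus\{0\}$ is singular in codimension one. Then there is a germ $X\subset\C^{n+1}$ of pure dimension, not LNE at $0$, such that $T_0X=C\times\{0\}$ and $C_0(X)$ is generically reduced.
\end{proposition}

\begin{proof}
If $C$ is not LNE at $0$, take $X=C\times\{0\}$. Otherwise $C$ is LNE at every point, by Lemma \ref{local} and homogeneity. Let $\nu\colon\overline C\to C$ be the normalization. Let $p\neq0$ be a general point of a component $D$ of the singular locus that has codimension one in $C$.

Suppose that $\nu^{-1}(p)$ is a single point. Since $\overline C$ is smooth in codimension one and $p$ is general, there are local coordinates in which $\nu^{-1}(D)=\{t=0\}$ and $\nu(y,t)=(y,t^m\alpha(y,t))$, with $\alpha(0,0)\ne0$. So $T_pC$ is a linear space. It has multiplicity one by Theorem \ref{reduced}. Hence $C$ has multiplicity one at $p$ and is smooth there, a contradiction.

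Thus $\nu^{-1}(p)$ contains two distinct points. The action of $\C^*$ lifts to $\overline C$, so some homogeneous regular function $\phi$ on $\overline C$ separates them. Multiplying by a power of a linear form that does not vanish at $p$, we may assume that $\phi$ has degree $e\ge2$. Let $X$ be the image of the finite map $(\nu,\phi)$.

The set $X/s$ is the image of $(\nu,s^{e-1}\phi)$. So $T_0X=C\times\{0\}$. Over the regular part of $C$, the family of these sets is the graph of $s^{e-1}\phi$. So $C_0(X)$ is generically reduced by Lemma \ref{family}.

For $\gamma(s)=(sp,0)$ and $q=e$, the points of $X_s$ are $\big((\nu(y)-p)/s^{e-1},\phi(y)\big)$ with $y\in\overline C$. Since $\nu$ is proper, the last coordinate maps $T_{\gamma,e}X$ onto the finite set $\phi(\nu^{-1}(p))$. This set has at least two elements, so $T_{\gamma,e}X$ is disconnected.
\end{proof}

\subsection{The classification}

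\begin{theorem}\label{class}
Let $C\subset\C^n$ be a reduced algebraic cone of pure dimension such that $C\setminus\{0\}$ is a local complete intersection.
\begin{itemize}
\item[(1)] All complex analytic germs $X$ with $C_0(X)=C$ are LNE if and only if $C$ satisfies {\rm(R)} at every nonzero point.
\item[(2)] All complex analytic germs $X\subset\C^{n'}$, $n'\ge n$, of pure dimension, with $T_0X=C\times\{0\}$ and $C_0(X)$ generically reduced, are LNE if and only if $C$ is normal and satisfies {\rm(R)} at every nonzero point.
\end{itemize}
\end{theorem}

\begin{proof}
Sufficiency follows from Theorem \ref{hered} and Lemma \ref{rank}, together with Lemma \ref{hironaka} in case (2). Condition (R) is necessary in both cases by Proposition \ref{necR}. In case (2), Proposition \ref{necN} shows that $C\setminus\{0\}$ must be regular in codimension one. Being Cohen--Macaulay, it is then normal by Serre's criterion.
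\end{proof}

\begin{corollary}
Let $C$ be any reduced algebraic cone of pure dimension two. The germs described in {\rm(2)} are all LNE if and only if $C\setminus\{0\}$ is smooth.
\end{corollary}

\begin{proof}
If $C\setminus\{0\}$ is smooth, apply Theorem \ref{class}. Otherwise $C$ is singular along a line, and Proposition \ref{necN} applies.
\end{proof}

\begin{example}
Let $F$ be a squarefree form. All hypersurface germs with initial form $F$ are LNE if and only if the Hessian of $F$ has rank at least $2$ at every nonzero singular point of $\{F=0\}$. In $\C^3$ this means that the projective curve $F=0$ has at worst nodes.

The condition fails for $F=x^3+y^3$, although this cone is reduced and LNE. Explicitly, $x^3+y^3+x^2z^2=z^{10}$ has an isolated singularity at $0$, and its tangent set along $(0,0,s)$ at rate $4$ is $\{x=\pm1\}$. So it is not LNE. The surface $x^3+y^3=z^4$ has the same tangent cone and is LNE by \cite{MP}.
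\end{example}

Theorem \ref{hered} is not restricted to complete intersections. We finish with a case in which the theorem of \cite{FS} has a literal converse.

\begin{corollary}
Let $X$ have pure dimension three, and suppose that the projective surface $\mathbb P(T_0X)$ is normal with rational singularities. Then $X$ is LNE at $0$ if and only if its tangent cone is generically reduced and LNE.
\end{corollary}

\begin{proof}
Necessity is the theorem of \cite{FS}. For the converse, recall that a germ is \emph{minimal} if it is reduced and Cohen--Macaulay, its Zariski tangent cone is reduced, and its multiplicity is its embedding codimension plus one. Small flat deformations of minimal germs are minimal \cite[\S3.4]{K}. Their tangent cones are Cohen--Macaulay \cite{Sa}, hence minimal. So this class is hereditary.

Near $v\ne0$, the cone $T_0X$ is the product of $(\mathbb P(T_0X),[v])$ with a line. If the cone is LNE, then projecting paths and using Lemma \ref{local} shows that this surface germ is LNE. A rational surface singularity that is LNE is minimal \cite{NPP2}, and so is its product with a line. Lemma \ref{hironaka} and Theorem \ref{hered} now show that $X$ is LNE at $0$.
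\end{proof}

\end{document}
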